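\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newenvironment{proo}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The Consistency of Prescribed Spectra and Hanf Numbers below the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the {\em rank} of a finite set in a coloring. The rank measures how long the color pattern of the set can be kept growing, and it governs the possible sizes of models of $L_{\omega_1,\omega}$ below the continuum. We begin with the definitions.

A {\em coloring} of a set $X$ is a function on the nonempty finite one-one sequences from $X$. It is a {\em $\tau$-coloring} if it has at most $\tau$ values.

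\begin{defi}
Let $c$ be a coloring of $X$ and let $w\subseteq X$ be finite and nonempty. A point $a'\in X\setminus w$ is a {\em twin} of $a\in w$ in $w$ if substituting $a'$ for $a$ changes the color of no sequence from $w$. We always have $\rk_c(w)\geq0$. We put $\rk_c(w)\geq\alpha+1$ if every $a\in w$ has a twin $a'$ in $w$ with $\rk_c(w\cup\{a'\})\geq\alpha$. At limits we take the conjunction.
\end{defi}

Passing from $w$ to $w\cup\{a'\}$ is called {\em duplicating} $a$. The rank does not increase when $w$ is enlarged or $X$ is shrunk, and it is absolute. The {\em spectrum} $\Spec(\psi)$ of a sentence $\psi$ is the class of sizes of its infinite models.

Repeated duplication produces the identities of the binary tree. Shelah \cite{Sh49} proved that every $\omega$-coloring of $\aleph_\omega$ realizes these identities, and deduced $(\aleph_\omega,\aleph_0)\to(2^{\aleph_0},\aleph_0)$. Gilchrist and Shelah \cite{GS1,GS2} studied how much of this happens below $\aleph_\omega$.

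Infinite ranks play the same role for $L_{\omega_1,\omega}$. In \cite{Sh522} Shelah used them to define a cardinal $\lambda_{\omega_1}$ of cofinality $\omega_1$, with $\aleph_{\omega_1}\leq\lambda_{\omega_1}\leq\beth_{\omega_1}$. When $\lambda_{\omega_1}<2^{\aleph_0}$, it is the {\em Hanf number below the continuum}: the least cardinal such that every sentence with a model of that size has one of size $2^{\aleph_0}$. He asked whether it must equal $\aleph_{\omega_1}$; see \cite{Sh702,BL,Ma}.

Hjorth \cite{Hj} showed that $[\aleph_0,\aleph_\alpha]$ is a spectrum for each countable $\alpha$. Sinapova and Souldatos \cite{SS} obtained further spectra from Kurepa trees, but their sentence always has a model of size $2^{\aleph_0}$. They left open the consistency of the spectrum $[\aleph_0,\aleph_{\omega_1})$. We prove that spectra and the Hanf number can both be prescribed.

\medskip
\noindent{\bf Main Theorem.} There is a sentence $\psi$ of $L_{\omega_1,\omega}$ for which GCH implies the following.
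\begin{enumerate}
\item Let $\aleph_{\omega+1}<\mu<\aleph_{\omega_\omega}$, where $\cf\,\mu>\omega$ and $\mu$ is not the successor of a cardinal of cofinality $\omega$. Let $\chi\geq\mu$ and $\cf\,\chi>\omega$. In some cofinality-preserving extension,
$$2^{\aleph_0}=\chi\quad\mbox{and}\quad\Spec(\psi)=[\aleph_0,\mu).$$
\item Let $\mu$ be any cardinal of cofinality $\omega_1$ which is at most the $\omega_1$-th fixed point of the aleph function. In some cofinality-preserving extension,
$$\lambda_{\omega_1}=\mu<2^{\aleph_0}.$$
\end{enumerate}

The case $\mu=\aleph_{\omega_1}$ of part 1 gives the spectrum $[\aleph_0,\aleph_{\omega_1})$. Part 2 shows that, up to the stated bound, Shelah's restriction on the cofinality is the only restriction on the Hanf number. In particular his question has a negative answer, consistently.

Both parts rest on a forcing which adds a coloring where every {\em pair} has finite rank. Its general shape, with a component at each cardinal restraining those below it, comes from Baumgartner's forcing for strongly almost disjoint families \cite{Ba}. The stepwise shrinking of set mappings goes back to Kuratowski \cite{Ku} and to Komj\'ath and Shelah \cite{KS}. A c.c.c.\ coding by reals then cuts the spectrum off at $\mu$. For successor $\mu$ this last step is a variant of \cite[Theorem 1.13]{Sh522}; for singular $\mu$ it needs a different argument.

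\section{The Partial Order}

In this section GCH holds, $\tau$ is an infinite cardinal, $\Lambda>\tau$ is a limit cardinal with at most $\tau$ cardinals below it, and $\lambda=\Lambda^+$. Let $C$ be the set of cardinals in $[\tau,\Lambda]$. The letter $\theta$ ranges over $C$, and $\kappa$ ranges over the limit cardinals in $C\setminus\{\tau\}$. Stronger conditions are smaller.

A {\em path} is a finite set $e\subseteq C$ which contains $\tau$ and $\Lambda$, and contains $\theta$ whenever it contains $\theta^+$. There are at most $\tau$ paths. For $\kappa\in e$ let $\kappa_e=\max(e\cap\kappa)$. Put
$$N(e)=2^{|e|},\qquad M(e,\theta)=N(e)\cdot|e\setminus\theta|,$$
where $e\setminus\theta$ is the set of elements of $e$ that are $\geq\theta$.

A set of paths is {\em large} if there are a finite $a\subseteq C$ and a function $g$, with $g(\kappa)\in C\cap\kappa$ for all $\kappa$, such that the set contains every path $e\supseteq a$ satisfying $\kappa_e\geq g(\kappa)$ for all $\kappa\in e$. Finite intersections of large sets are large. Large sets are nonempty, because the closure of $a\cup\{\tau,\Lambda\}$ under $g$ and predecessors is finite.

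For each $\theta<\Lambda$ and each $S\subseteq\lambda$ of size at most $\theta^+$, fix an injection $i_{\theta,S}:S\to\theta^+$. Suppose we are given partial functions $f_\kappa$ whose values $f_\kappa(e,w)$ are subsets of $\lambda$ of size at most $\kappa_e$. For finite $w\subseteq\lambda$ we define $F^e_\theta(w)$ by downward recursion on $\theta\in e$.
\begin{itemize}
\item $F^e_\Lambda(w)=\{x:x\leq y\mbox{ for some }y\in w\}$.
\item $F^e_{\kappa_e}(w)=f_\kappa(e,w)$ for $\kappa\in e$, if this is defined.
\item Let $\theta^+\in e$, and suppose $F^e_{\theta^+}(v)$ is defined for all $v\subseteq w$. Write $\iota(v,x)=i_{\theta,S}(x)$, where $S=F^e_{\theta^+}(v)$. Then $F^e_\theta(w)$ consists of those $x\in F^e_{\theta^+}(v)$, with $v\subseteq w$, such that $\iota(v,x)\leq\iota(v',y)$ for some $v'\subseteq w$ and some $y\in w\cap F^e_{\theta^+}(v')$.
\end{itemize}
Thus $|F^e_\theta(w)|\leq\theta$. A finite set $b$ is {\em $F$-free} if $x\notin F(v)$ whenever $x\in b$ and $v\subseteq b\setminus\{x\}$. For $\theta,\theta^+\in e$ we have:

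\medskip
\noindent(K) If a set has no $F^e_{\theta^+}$-free subset of size $m$, then it has no $F^e_\theta$-free subset of size $2m$.
\medskip

\noindent Indeed, split a subset of size $2m$ into halves. Take witnesses $x\in F^e_{\theta^+}(v)$ and $y\in F^e_{\theta^+}(v')$ that the two halves are not free. If $\iota(v,x)\leq\iota(v',y)$, then $x\in F^e_\theta(v\cup v'\cup\{y\})$. The other case is symmetric.

\begin{defi}
A {\em partial frame} is a system $p=\langle s_\kappa,A_{\kappa,\theta},f_\kappa,\gamma_\kappa,h_\kappa:\theta<\kappa\rangle$ such that:
\begin{enumerate}
\item[P1.] $s_\kappa\subseteq\lambda$ is the union of the sets $A_{\kappa,\theta}$, which increase with $\theta$ and satisfy $|A_{\kappa,\theta}|\leq\theta$.
\item[P2.] If $f_\kappa(e,w)$ is defined, then $\kappa\in e$, $w$ is a finite subset of $s_\kappa$, $F^e_\kappa(w)$ is defined, $|f_\kappa(e,w)|\leq\kappa_e$, and $f_\kappa(e,w)\subseteq F^e_\kappa(w)\subseteq s_\kappa$. If also $w\subseteq A_{\kappa,\kappa_e}$, then
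$$A_{\kappa,\kappa_e}\cap F^e_\kappa(w)\subseteq f_\kappa(e,w).$$
\item[P3.] $\gamma_\kappa<\kappa^+$ and $h_\kappa:s_\kappa\times(\gamma_\kappa+1)\to\kappa$. If $h_\kappa(x,\zeta)=h_\kappa(y,\zeta)$, then $h_\kappa(x,\xi)=h_\kappa(y,\xi)$ for all $\xi<\zeta$.
\end{enumerate}
It is a {\em frame} if in addition:
\begin{enumerate}
\item[P4.] $s_\kappa$ increases with $\kappa$; $f_\kappa(e,w)$ is defined for all $e\ni\kappa$ and all finite $w\subseteq s_\kappa$; and $h_\kappa(\cdot,\gamma_\kappa)$ is one-one.
\end{enumerate}
We put $p'\leq p$ if for each $\kappa$ the objects $s'_\kappa,f'_\kappa,h'_\kappa$ extend $s_\kappa,f_\kappa,h_\kappa$, and $A_{\kappa,\theta}\subseteq A'_{\kappa,\theta}$ for all sufficiently large $\theta<\kappa$.
\end{defi}

The functions $h_\kappa$ are the usual approximations to a Kurepa tree.

\begin{prop}\label{complete}
For every partial frame $p$ and every $x<\lambda$ there is a frame $p'\leq p$ with $x\in s'_\kappa$ for all $\kappa$.
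\end{prop}

\begin{proo}
Repeat the following step $\omega$ times, at all $\kappa$ at once. Call $(e,w)$ {\em ready} at $\kappa$ if $\kappa\in e$, $w\subseteq s_\kappa$, and $F^e_\kappa(w)$ is defined. Add to $s_\kappa$ the point $x$, the sets $s_{\kappa'}$ for $\kappa'<\kappa$, and $F^e_\kappa(w)$ for each ready $(e,w)$. List the new points in order type at most $\kappa$, and add the first $\theta$ of them to $A_{\kappa,\theta}$. For each ready $(e,w)$ at which $f_\kappa$ is undefined, put
$$f_\kappa(e,w)=A_{\kappa,\kappa_e}\cap F^e_\kappa(w).$$
P2 persists for old values, since there $w$ and $F^e_\kappa(w)$ lie in the old $s_\kappa$, on which the sets $A_{\kappa,\theta}$ have not changed.

Take unions. Downward induction on $\kappa\in e$ shows that $f_\kappa(e,w)$ is now defined for every finite $w\subseteq s_\kappa$. Finally, give each new point the $h_\kappa$-values of some old point, or the values $0$ if there is none. Then add one more level, on which $h_\kappa$ is one-one.
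\end{proo}

Given a frame and a point $x$, let
$$Z(x)=\{e:x\in A_{\kappa,\kappa_e}\mbox{ for every }\kappa\in e\mbox{ with }x\in s_\kappa\}.$$
This set is large by P1.

\begin{prop}\label{spread}
In a frame, if $\kappa\in e$, then $\{x\in s_\kappa:e\in Z(x)\}$ has no $F^e_{\kappa_e}$-free subset of size $N(e)$.
\end{prop}

\begin{proo}
We show by downward induction on $\theta\in e\setminus\kappa_e$ that this set has no $F^e_\theta$-free subset of size $2^{|e\setminus\theta|}$. No pair is $F^e_\Lambda$-free, and (K) passes from $\theta^+$ to $\theta$. For limit $\kappa'\geq\kappa$ in $e$, the set is contained in $A_{\kappa',\kappa'_e}$. So by P2 its $F^e_{\kappa'_e}$-free subsets are $F^e_{\kappa'}$-free.
\end{proo}

\begin{defi}
Fix a frame and $\kappa\in e$. An {\em $(e,\kappa)$-key} is a nonempty finite family $W$ of disjoint nonempty finite subsets of $s_\kappa$, called {\em blocks}, with the following property: every set obtained by picking one point from each of $N(e)$ blocks is $F^e_{\kappa_e}$-free.

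The {\em height} of a block $b$ is the least $\zeta$ such that $h_\kappa(\cdot,\zeta)$ is one-one on $b\cup\bigcup_{v\subseteq b}F^e_\kappa(v)$. We write $\zeta(W)$ for the least height of a block of $W$.
\end{defi}

These notions do not change when the frame is extended. A nonempty subfamily $W'$ of a key $W$ is a key, and $\zeta(W)\leq\zeta(W')$.

\begin{defi}
A condition in $\R=\R(\tau,\Lambda)$ consists of a frame and a sequence $\langle u_\theta,T_\theta:\theta<\Lambda\rangle$ such that:
\begin{enumerate}
\item[Q1.] $u_\theta$ increases with $\theta$, $|u_\theta|\leq\theta$, and $u_\theta\subseteq s_\kappa$ whenever $\theta<\kappa$.
\item[Q2.] $T_\theta$ assigns a large set of paths to each unordered pair from $u_\theta$, and $T_\theta(x,y)\subseteq T_{\theta'}(x,y)$ whenever $\theta<\theta'$.
\end{enumerate}
By convention $T_\theta(x,x)$ is the set of all paths. A point $y\in u_\theta$ is an {\em $(e,\theta)$-neighbor} of a family $W$ of subsets of $u_\theta$ if $e\in T_\theta(x,y)$ for all $x\in\bigcup W$.

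We put $r'\leq r$ if the frame of $r'$ extends that of $r$, each $u'_\theta$ and $T'_\theta$ extends $u_\theta$ and $T_\theta$, and the following holds.
\begin{enumerate}
\item[$(*)$] Let $\theta<\kappa\in e$, and let $W$ be an $(e,\kappa)$-key of subsets of $u_\theta$ with at least $M(e,\theta)$ blocks. For every $(e,\theta)$-neighbor $y\in u'_\theta$ of $W$ there is an $(e,\theta)$-neighbor $y_0\in u_\theta$ of $W$ with
$$h'_\kappa(y,\zeta(W))=h'_\kappa(y_0,\zeta(W)).$$
\end{enumerate}
\end{defi}

This relation is transitive, and $|\R|=\lambda$.

\begin{prop}\label{dense}
For each $y<\lambda$, the conditions with $y\in u_\tau$ are dense.
\end{prop}

\begin{proo}
By Proposition \ref{complete} we may assume that $y\in s_\kappa$ for all $\kappa$. Let $\theta_1$ be least with $y\in u_{\theta_1}$, or $\Lambda$ if there is none. For $\theta<\theta_1$, add $y$ to $u_\theta$ and put
$$T_\theta(x,y)=Z(x)\cap T_{\theta_1}(x,y),$$
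omitting the second term if $\theta_1=\Lambda$. A key as in $(*)$ has at least $N(e)$ blocks, so its union contains an $F^e_{\kappa_e}$-free set of size $N(e)$. By Proposition \ref{spread}, $y$ is not an $(e,\theta)$-neighbor of it for $\theta<\theta_1$. Hence $(*)$ holds.
\end{proo}

Let $\rho$ be $\tau$, or $\theta^+$ for some $\theta<\Lambda$ in $C$. We write $\R_\rho$ for the forcing obtained by keeping only the frame components with $\kappa>\rho$ and the pairs $(u_{\theta'},T_{\theta'})$ with $\theta'\geq\rho$. The requirements on these components do not mention the discarded ones. Note that $\R_\tau=\R$.

\section{A Combinatorial Statement}

\begin{defi}
We say that $[\lambda,\tau]$ {\em holds} if $\lambda$ has a $\tau$-coloring in which every two-element set has finite rank.
\end{defi}

Shelah defines his rank for models, by means of quantifier-free formulas. For the model whose relations are the color classes of $c$, it is at most $\rk_c$. So \cite[Definition 1.1, Conclusion 1.7 and Claim 1.10]{Sh522} give the following; see also \cite[Section 2]{RS}.

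\begin{theo}[Shelah]\label{shelah}
\begin{enumerate}
\item[(a)] Every $\aleph_1$-coloring of a set of size $\aleph_\omega$ has points of arbitrarily large finite rank.
\item[(b)] If a cardinal $\nu$ has an $\omega$-coloring whose ranks have a countable upper bound, then $\nu<\lambda_{\omega_1}$.
\item[(c)] In every c.c.c.\ extension of $V$ we have $\lambda_{\omega_1}\leq(\beth_{\omega_1})^V$.
\end{enumerate}
\end{theo}

We need a form of (a) with many twins. Every nonempty finite set is {\em $0$-rich}. A set $w$ is {\em $(n+1)$-rich} if each $a\in w$ has infinitely many twins $a'$ such that $w\cup\{a'\}$ is $n$-rich. An $(n+1)$-rich set is $n$-rich.

\begin{prop}\label{rich}
Every $\aleph_1$-coloring $c$ of a set of size $\aleph_{\omega+1}$ has a point which is $n$-rich for all $n$.
\end{prop}

\begin{proo}
Fix $n$. For $m<n$ and $a\in w$, let $K_m(w,a)$ be the set of $c$-twins $a'$ of $a$ in $w$ such that $w\cup\{a'\}$ is $m$-rich. Refine $c$ to an $\aleph_1$-coloring $c'$ which also records, for each sequence enumerating a set $w\cup\{a'\}$, whether $a'\in K_m(w,a)$, and the position of $a'$ in this set when the set is finite.

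We show by induction on $m\leq n$ that $\rk_{c'}(w)\geq m+1$ implies that $w$ is $m$-rich. Let $\rk_{c'}(w)\geq m+2$ and $a\in w$. Take a $c'$-twin $a'$ with $\rk_{c'}(w\cup\{a'\})\geq m+1$. Then $a'\in K_m(w,a)$. Since $a'$ has a $c'$-twin in $w\cup\{a'\}$, the set $K_m(w,a)$ is infinite.

By Theorem \ref{shelah}(a), fewer than $\aleph_\omega$ points fail to be $n$-rich. Take a point outside all these exceptional sets.
\end{proo}

The next proposition reduces the number of colors.

\begin{prop}\label{compose}
Suppose that $[\lambda,\tau]$ holds and that $\tau$ has an $\omega$-coloring $c_0$ with all ranks less than $\beta$. Then $\lambda$ has an $\omega$-coloring in which every pair has rank less than $\beta\cdot\omega$. In particular $[\lambda,\aleph_k]$ implies $[\lambda,\omega]$ for each $k<\omega$.
\end{prop}

\begin{proo}
Let $c$ witness $[\lambda,\tau]$, with values in $\tau$. We may assume that the color of a sequence determines the colors of all sequences formed from its entries. For a sequence $\bar v$ of length at least two, let $n(\bar v)$ be the $c$-rank of its range. Let $k(\bar v)$ be a position such that every $c$-duplication of that entry lowers the rank.

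The color $c'(\bar w)$ records the following about the sequences $\bar v$ formed from the entries of $\bar w$: the numbers $n(\bar v)$ and $k(\bar v)$, the equalities among the values $c(\bar v)$, and the $c_0$-colors of all one-one sequences of these values.

Suppose that $w$ contains the entries of sequences $\bar v_1,\dots,\bar v_m$ such that:
\begin{itemize}
\item they differ only in position $k$, where $\bar v_i$ has the entry $a_i$;
\item $n(\bar v_i)=n$ and $k(\bar v_i)=k$ for all $i$;
\item the values $\xi_i=c(\bar v_i)$ are distinct and form a set of $c_0$-rank $\gamma$.
\end{itemize}
We prove $\rk_{c'}(w)\leq\beta\cdot n+\gamma$ by induction on this ordinal. Choose $i$ such that every $c_0$-duplication of $\xi_i$ lowers the rank of $\{\xi_1,\dots,\xi_m\}$. Let $a'$ be any $c'$-twin of $a_i$ in $w$, and let $\bar v'$ be $\bar v_i$ with $a'$ in place of $a_i$.

If $c(\bar v')=\xi_i$, then $a'$ is a $c$-twin of $a_i$ in the range of $\bar v_i$. So $w\cup\{a'\}$ contains a set of $c$-rank less than $n$, and the induction hypothesis, with $m=1$, gives $\rk_{c'}(w\cup\{a'\})<\beta\cdot n$. Otherwise $c(\bar v')$ is a $c_0$-twin of $\xi_i$, and adjoining $\bar v'$ to the list lowers $\gamma$. In both cases $\rk_{c'}(w\cup\{a'\})<\beta\cdot n+\gamma$. This completes the induction, and the case $m=1$ bounds the rank of pairs.

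By Kuratowski's theorem \cite{Ku}, $\aleph_k$ carries a mapping $F$ from finite sets to countable sets with no free set of size $k+2$. Color by recording whether $x\in F(v)$ and, if so, the position of $x$ in an enumeration of $F(v)$ of type at most $\omega$. Sets of size $k+2$ then have rank $0$, so for $\tau=\aleph_k$ we may take $\beta=k+2$.
\end{proo}

We can now define $\psi$. Fix a recursive coloring $U$ of $\omega$, with values in $\omega$, which has the extension property: for every finite $A\subseteq\omega$, every $\omega$-valued coloring of a one-point extension of $A$ which agrees with $U$ on $A$ is realized by a point of $\omega\setminus A$.

Call $X\subseteq{}^\omega\omega$ {\em convergent} if, for every one-one sequence $(x_1,\dots,x_k)$ from $X$, the sequence $(x_1(n),\dots,x_k(n))$ is one-one and has the same $U$-color for all large $n$. The limits form a coloring of $X$. The sentence $\psi$ uses countably many unary predicates to assign distinct reals to the elements of a model. It says that these reals form a convergent set in which every pair has finite rank. Substructures of models of $\psi$ are models of $\psi$.

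\section{Proof of the Main Theorem}

The proof has three ingredients. The first two concern $\R=\R(\tau,\Lambda)$, under the hypotheses of Section 2.

\begin{lemm}\label{one}
Let $\rho$ be $\tau$, or $\theta^+$ with $\theta\in C\setminus\{\Lambda\}$.
\begin{enumerate}
\item[(a)] There is a transitive relation $\leq_\rho$ on $\R_\rho$, contained in $\leq$, with two properties. Every $r'\leq r$ is equivalent to some $r''\leq_\rho r$. Every $\leq_\rho$-decreasing sequence of length at most $\rho$ has a $\leq_\rho$-lower bound.
\item[(b)] If $\rho=\theta^+$, then restriction is a projection from $\R$ to $\R_\rho$. If $G\subseteq\R_\rho$ is $V$-generic, and $V'\supseteq V[G]$ is a generic extension of $V$ with no new $\rho$-sequences of ordinals, then $\R/G$ is $\rho^+$-c.c.\ in $V'$.
\end{enumerate}
\end{lemm}

\begin{lemm}\label{two}
$\R$ forces $[\lambda,\tau]$.
\end{lemm}

\begin{lemm}\label{three}
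Let $\mu$ and $\chi$ be as in part 1 of the Main Theorem. Assume $[\mu,\omega]$, and assume $\nu^{\aleph_0}=\nu$ whenever $\cf\,\nu>\omega$. Then some c.c.c.\ forcing makes $2^{\aleph_0}=\chi$ and $\Spec(\psi)=[\aleph_0,\mu)$.
\end{lemm}

We first derive the Main Theorem from these lemmas.

By Lemma \ref{one}(a), $\R_\rho$ adds no $\rho$-sequences of ordinals. The same is true of a full-support product of forcings which have the properties in (a) for length $\rho$.

It follows that $\R$ preserves cofinalities. Suppose that a regular cardinal acquires a smaller cofinality $\rho$. We cannot have $\rho\leq\tau$, since $\R$ adds no $\tau$-sequences. We cannot have $\rho\geq\lambda$, since $|\R|=\lambda$. Every remaining regular $\rho$ has the form $\theta^+$. Then $\R$ factors as a forcing adding no $\rho$-sequences followed by a $\rho^+$-c.c.\ forcing, and this is again a contradiction.

\medskip
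For part 1, choose $k<\omega$ and a limit cardinal $\Lambda\geq\mu$ with at most $\aleph_k$ cardinals below it. Force with $\R(\aleph_k,\Lambda)$. By Lemma \ref{two} and Proposition \ref{compose}, $[\mu,\omega]$ holds in the extension. No countable sequences have been added, so Lemma \ref{three} applies.

\medskip
For part 2, choose a continuous increasing sequence $\langle\tau_i:i<\omega_1\rangle$ cofinal in $\mu$, with $\tau_0=\aleph_0$, such that each $\tau_{i+1}$ is a limit cardinal with at most $\tau_i$ cardinals below it. To find one, put $\tau_{i+1}=\tau_i^{+\tau_i}$ as long as this is less than $\mu$. If this never stops, the terms at limit stages are fixed points of the aleph function, so the supremum is $\mu$. If it stops at $i$, there are at most $\tau_i$ cardinals below $\mu$, and we continue with any continuous cofinal sequence of limit cardinals.

Force with the full-support product of the $\R(\tau_i,\tau_{i+1})$. It has size at most $\mu^+$ and adds no countable sequences. Every uncountable regular $\rho<\mu$ is $\theta^+$ for some $\theta\in[\tau_i,\tau_{i+1})$. Force first with $\R(\tau_i,\tau_{i+1})_\rho$ and the factors above $i$; this adds no $\rho$-sequences. The factors below $i$ have a product of size at most $\tau_i^+\leq\rho$. So by Lemma \ref{one}(b) the remaining forcing is $\rho^+$-c.c., and its size is at most $\tau_{i+1}^+$. As before, cofinalities are preserved. Counting names gives $2^\rho\leq\tau_{i+1}^+$. Hence $\beth_{\omega_1}\leq\mu$ in the extension.

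There, by induction on $i$, each $\tau_i$ has an $\omega$-coloring whose ranks have a countable bound. For $i=0$, give the points distinct colors. At successors use Lemma \ref{two} and Proposition \ref{compose}. At a limit, let $\tau_i=\sup_n\tau_{i_n}$, with colorings $c_n$ on $\tau_{i_n}$. Color a sequence by the least $n$ such that it lies in $\tau_{i_n}$, together with the $c_n$-colors of all sequences formed from its entries. Duplication does not change this $n$, so each rank is bounded by a $c_n$-rank.

Now add $\mu^+$ Cohen reals. Theorem \ref{shelah}(b) and (c) give $\lambda_{\omega_1}=\mu<2^{\aleph_0}$.

\subsection{Proof of the first lemma}

(a) Put $r'\leq_\rho r$ if $r'\leq r$ and $A_{\kappa,\theta}\subseteq A'_{\kappa,\theta}$ for all $\theta<\kappa$, with equality for $\theta<\rho$.

Let $r'\leq r$. For each $\kappa$, choose $\theta_\kappa\in[\rho,\kappa)$ such that $A_{\kappa,\theta}\subseteq A'_{\kappa,\theta}$ for $\theta\geq\theta_\kappa$. Obtain $r''$ from $r'$ by replacing $A'_{\kappa,\theta}$ with $A_{\kappa,\theta}$ for $\theta<\theta_\kappa$. P1 is clear. P2 holds for the replaced sets because, by P4, the values $f_\kappa(e,w)$ on their finite subsets were already fixed in $r$. So $r''$ is a condition, it is equivalent to $r'$, and $r''\leq_\rho r$.

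Given a $\leq_\rho$-decreasing sequence of limit length at most $\rho$, take unions and add a one-one top level to each $h_\kappa$. The bounds on sizes persist, since $\rho<\kappa$ and the sets $A_{\kappa,\theta}$ with $\theta<\rho$ do not grow. Each instance of P2 or $(*)$ is settled at some stage of the sequence. So the result is a $\leq_\rho$-lower bound.

\medskip
(b) If $q\in\R_\rho$ extends the restriction of $r$, then $q$ together with the other components of $r$ is an extension of $r$. So restriction is a projection.

Work in $V'$, and let $r_\alpha$ $(\alpha<\rho^+)$ belong to $\R/G$. The {\em lower part} of $r_\alpha$ consists of the components discarded in $\R_\rho$. Its {\em support} is $u^\alpha_\theta\cup\bigcup_{\kappa\leq\theta}s^\alpha_\kappa$, which has size at most $\theta$. Since $\rho^\theta=\rho$, we may assume that the supports form a $\Delta$-system with root $\Delta$. We may also assume that the increasing bijections between supports fix $\Delta$ pointwise and are isomorphisms of the lower parts. In particular they preserve the values of $T_{\theta'}$ and $h_\kappa$.

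One more thinning is needed. Let $\rho<\kappa\in e$, and let $W$ be an $(e,\kappa)$-key of subsets of $\Delta\cap u^\alpha_\theta$ with at least $M(e,\rho)$ blocks. By $(*)$, the function $h_\kappa(\cdot,\zeta(W))$ takes at most $\rho$ values on all the $(e,\rho)$-neighbors of $W$ in conditions of $G$. There are at most $\theta$ such triples $(e,\kappa,W)$. Using $\rho^\theta=\rho$ again, we may assume:

\medskip
\noindent$(\dagger)$ For each such triple, corresponding points of $u^\alpha_\theta$ and $u^\beta_\theta$ which are $(e,\rho)$-neighbors of $W$ have the same value of $h_\kappa(\cdot,\zeta(W))$.
\medskip

Fix $\alpha\neq\beta$, and let $\pi$ be the increasing bijection from the support of $r_\alpha$ to that of $r_\beta$. Let $q\in\R_\rho$ be any common extension of the restrictions of $r_\alpha$ and $r_\beta$. We shall construct a common extension of $q$, $r_\alpha$ and $r_\beta$. By genericity, some such extension lies in $\R/G$, which proves the lemma.

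\medskip
{\em The frame.} For $\kappa>\rho$ use the components of $q$. For $\kappa\leq\theta$ take the unions of the components of $r_\alpha$ and $r_\beta$.

We check, by downward induction on $\kappa\in e$, that $f^\alpha_\kappa(e,w)=f^\beta_\kappa(e,w)$ when both are defined. In that case $w\subseteq\Delta$. By the induction hypothesis and the choice of $q$, the set $F^e_\kappa(w)$ is the same in both conditions. It is therefore contained in $s^\alpha_\kappa\cap s^\beta_\kappa\subseteq\Delta$. So $\pi$ fixes $w$ and $f^\alpha_\kappa(e,w)$ pointwise, and the two values agree.

P2 holds because $A^\beta_{\kappa,\theta'}\cap s^\alpha_\kappa\subseteq A^\alpha_{\kappa,\theta'}$, and symmetrically. P3 holds because $x$ and $\pi x$ have the same $h_\kappa$-values. Extend this partial frame to a frame by Proposition \ref{complete}, and compute the sets $Z(x)$ in that frame.

\medskip
{\em The remaining components.} For $\theta'\geq\rho$ use those of $q$. For $\theta'\leq\theta$ put $u_{\theta'}=u^\alpha_{\theta'}\cup u^\beta_{\theta'}$, and keep the old values of $T_{\theta'}$. For $x\in u^\alpha_{\theta'}\setminus\Delta$ and $y\in u^\beta_{\theta'}\setminus\Delta$, define
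\begin{align*}
T_{\theta'}(x,y)={}&T^q_\rho(x,y)\cap T^\alpha_{\theta'}(x,\pi^{-1}y)\cap T^\beta_{\theta'}(\pi x,y)\\
&\cap Z(x)\cap Z(y)\cap\{e:\theta\in e\}.
\end{align*}
Then Q1 and Q2 hold.

By symmetry it remains to verify $(*)$ over $r_\alpha$ at a level $\theta'\leq\theta$. Let $\theta'<\kappa\in e$, and let $W$ be an $(e,\kappa)$-key of subsets of $u^\alpha_{\theta'}$ with at least $M(e,\theta')$ blocks. Let $y\in u^\beta_{\theta'}\setminus\Delta$ be an $(e,\theta')$-neighbor of $W$, and put $y_0=\pi^{-1}y$. Then $y_0$ is an $(e,\theta')$-neighbor of $W$ in $r_\alpha$. For points of $\bigcup W$ in $\Delta$ this follows from the isomorphism, and for the others from the definition of $T_{\theta'}$. We must show that $y$ and $y_0$ have the same value of $h_\kappa(\cdot,\zeta(W))$.

If $\kappa\leq\theta$, this follows from the isomorphism. Suppose $\kappa>\theta$, and let $W'$ consist of the blocks of $W$ that are contained in $\Delta$. We claim that $|W'|\geq M(e,\rho)$. This is clear if $W'=W$. Otherwise the definition of $T_{\theta'}$ shows that $\theta\in e$, and that $e\in Z(x)$ for every $x\in\bigcup W\setminus\Delta$. By Proposition \ref{spread} and the definition of a key, fewer than $N(e)$ blocks contain such a point. Since $\theta\in e$, we get
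$$|W'|>M(e,\theta)-N(e)=M(e,\rho),$$
which proves the claim.

By Q2, both $y$ and $y_0$ are $(e,\rho)$-neighbors of $W'$. By $(\dagger)$ they have the same $h_\kappa$-value at $\zeta(W')$. Since $\zeta(W)\leq\zeta(W')$, P3 gives the same value at $\zeta(W)$. This finishes the proof of Lemma \ref{one}.

\subsection{Proof of the second lemma}

Work in the generic extension. By Propositions \ref{complete} and \ref{dense}, the mappings $F^e_\theta$ and $T_\tau$ are defined everywhere. For each pair choose a path $d(x,y)\in T_\tau(x,y)$.

Let $W$ be an $(e,\kappa)$-key with at least $M(e,\tau)$ blocks. Say that $y\notin\bigcup W$ is {\em $e$-joined} to $W$ if $d(x,y)=e$ for all $x\in\bigcup W$. By $(*)$, the values $h_\kappa(y,\zeta(W))$ at such points form a set $L(e,\kappa,W)$ of size at most $\tau$. Fix injections into $\tau$ of all these sets and of all the sets $F^e_\tau(v)$.

The color $c$ of a sequence with range $w$ records the values of $d$ on pairs from $w$. For each path $e$ among these values, it also records the following. Points and subsets of $w$ are referred to by their positions in the sequence.
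\begin{enumerate}
\item[(i)] For $\theta\in e$, $x\in w$ and $v\subseteq w$: whether $x\in F^e_\theta(v)$ and, if so and $\theta=\tau$, the image of $x$ under the injection fixed for $F^e_\tau(v)$.
\item[(ii)] For $\kappa\in e$, each $(e,\kappa)$-key $W$ of subsets of $w$ with at least $M(e,\tau)$ blocks, and each $y\in w$ that is $e$-joined to $W$: the image of $h_\kappa(y,\zeta(W))$ under the injection fixed for $L(e,\kappa,W)$.
\end{enumerate}
This is a $\tau$-coloring.

Fix a pair with $d$-value $e$, and write $N=N(e)$ and $M=M(e,\tau)$. By Ramsey's theorem, choose $\ell$ such that every partition of the $N$-element subsets of an $\ell$-element set into $N$ classes has a homogeneous set of size $MN^2$. Suppose, for a contradiction, that the pair has rank at least $2\ell+M$. Then starting from it we can make $2\ell+M$ successive duplications, choosing the point each time.

Duplicate each of the two points $\ell-1$ times. This gives disjoint sets $X,Y$ of size $\ell$ such that $d=e$ on $X\times Y$. Choose $X'\subseteq X$ and $Y'\subseteq Y$ of size $MN^2$ with the following property: in each of them, for each $\theta\in e$, either all $N$-element subsets are $F^e_\theta$-free or none is.

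For $\theta\in e$ let $m_\theta=N\cdot2^{|e\setminus\theta|}\leq N^2$. Call a set {\em $\theta$-bounded} if it has no $F^e_\theta$-free subset of size $m_\theta$. Every set is $\Lambda$-bounded. Take the least $\theta\in e$ such that one of $X',Y'$ is $\theta$-bounded. By symmetry we may assume that it is $X'$. By (K), $\theta$ is either $\tau$ or a limit cardinal $\kappa>\tau$.

If $\theta=\tau$, then $x\in F^e_\tau(v)$ for some $x\in X'$ and $v\subseteq X'\setminus\{x\}$. By (i), $x$ has no twin in $X\cup Y$, a contradiction.

So $\theta=\kappa$. Neither $X'$ nor $Y'$ is $\kappa_e$-bounded. Hence all $N$-element subsets of $X'$ and of $Y'$ are $F^e_{\kappa_e}$-free. Choose a family $W$ of $M$ disjoint subsets of $X'$, each of size $m_\kappa$. It is an $(e,\kappa)$-key, and none of its blocks is $F^e_\kappa$-free. Let $\zeta=\zeta(W)$, and let $b\in W$ have height $\zeta$. Choose $x\in b$ and $v\subseteq b\setminus\{x\}$ with $x\in F^e_\kappa(v)$. Then
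\begin{equation}\label{inj}
h_\kappa(\cdot,\zeta)\mbox{ is one-one on }F^e_\kappa(v).
\end{equation}

Take distinct $y_1,\dots,y_M\in Y'$ and duplicate them in turn, obtaining $y'_1,\dots,y'_M$. Each $y_i$ is $e$-joined to $W$, so (ii) gives $h_\kappa(y'_i,\zeta)=h_\kappa(y_i,\zeta)$. Put
$$W'=\{\{y_i,y'_i\}:1\leq i\leq M\}.$$
This is an $(e,\kappa)$-key. Indeed, given a choice of one point from each of $N$ blocks, replace the points $y'_i$ by $y_i$ in decreasing order of $i$. By (i), no replacement affects freeness, and we end with a subset of $Y'$. By P3, every block of $W'$ has height greater than $\zeta$. So $\zeta(W')>\zeta$.

Finally duplicate $x$, obtaining $x'$. By (i), $x'\in F^e_\kappa(v)$. Since $x$ is $e$-joined to $W'$, (ii) gives $h_\kappa(x',\zeta(W'))=h_\kappa(x,\zeta(W'))$. By P3 we have $h_\kappa(x',\zeta)=h_\kappa(x,\zeta)$, contrary to (\ref{inj}). This proves Lemma \ref{two}.

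\subsection{Proof of the third lemma}

Let $c$ witness $[\mu,\omega]$, with values in $\omega$. We form a set $\Omega$ as a disjoint union of {\em components}, each a copy of an ordinal below $\mu$ carrying the restriction of $c$. There are $\chi$ one-point components. The others are called {\em long}, and are chosen as follows.
\begin{itemize}
\item If $\mu=\nu^+$, there is one long component, of size $\nu$.
\item If $\mu$ is singular, there are long components $B_j$ $(j<\cf\,\mu)$. Their sizes $\nu_j$ are successor cardinals greater than $\aleph_{\omega+1}+\cf\,\mu$, increasing and cofinal in $\mu$.
\end{itemize}

A condition in $\Q$ is a triple $(a,n,\sigma)$, where $a\subseteq\Omega$ is finite and $\sigma:a\times n\to\omega$. We put $(a',n',\sigma')\leq(a,n,\sigma)$ if $a'\supseteq a$, $n'\geq n$, $\sigma'\supseteq\sigma$, and the following holds: for $n\leq l<n'$ and each component $B$, the map $\sigma'(\cdot,l)$ is a color-preserving injection of $a\cap B$ into $(\omega,U)$.

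Two conditions with the same $n$ which agree on their common points are compatible. So $\Q$ is c.c.c. It adds $\chi$ distinct reals, and $\chi^{\aleph_0}=\chi$, so it forces $2^{\aleph_0}=\chi$. By the extension property of $U$, the generic reals on a long component form a convergent set whose limit coloring is the given copy of $c$. So $\psi$ has models of all infinite sizes below $\mu$.

For $S\subseteq\Omega$, let $\Q_S$ consist of the conditions with $a\subseteq S$, and let $p\restriction S$ be the restriction of $p$ to the points of $S$. Every $q\leq p\restriction S$ in $\Q_S$ is compatible with $p$: at each new level, the extension property supplies values for the points of $p$ outside $S$. Hence $\Q_S$ is a complete subforcing of $\Q$. Up to isomorphism, it depends only on the partition of $S$ into components and on the colors within components.

Suppose that $p_0$ forces $\langle\dot x_\alpha:\alpha<\mu\rangle$ to be a one-one enumeration of the reals of a model of $\psi$. We may take $\dot x_\alpha$ to be a nice $\Q_{S_\alpha}$-name, with $S_\alpha$ countable.

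\begin{prop}\label{sides}
There are disjoint sets $X_0,X_1\subseteq\mu$ of size $\aleph_{\omega+1}$ and a countable set $S^*$, containing the points of $p_0$, such that:
\begin{enumerate}
\item[(a)] the sets $t_\alpha=S_\alpha\setminus S^*$ $(\alpha\in X_0\cup X_1)$ are pairwise disjoint;
\item[(b)] no component meets both $t_\alpha$ and $t_\beta$ when $\alpha\in X_0$ and $\beta\in X_1$.
\end{enumerate}
\end{prop}

\begin{proo}
Suppose $\mu=\nu^+$. Since $\nu^{\aleph_0}=\nu$, there are $\mu$ indices whose sets $S_\alpha$ form a $\Delta$-system and have the same intersection with the long component. Take $X_0$ and $X_1$ among these. Let $S^*$ be the root together with the points of $p_0$.

Suppose $\mu$ is singular. Since $\cf\,\mu>\omega$, each $S_\alpha$ meets $B_j$ only for a bounded set of $j$. Among $\nu_0^+$ indices we can therefore find a set $X_0$ of size $\aleph_{\omega+1}$, and $i<\cf\,\mu$, such that the $S_\alpha$ $(\alpha\in X_0)$ form a $\Delta$-system and miss every $B_j$ with $j\geq i$.

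Since $\nu_i^{\aleph_0}=\nu_i$, there are $\nu_i^+$ further indices whose sets $S_\beta$ form a $\Delta$-system and have the same intersection with $\bigcup_{j<i}B_j$. Let $S^*$ consist of the two roots and the points of $p_0$. Discard the at most $\aleph_{\omega+1}$ indices $\beta$ for which $t_\beta$ meets $\bigcup_{\alpha\in X_0}S_\alpha$, and choose $X_1$ among the rest.
\end{proo}

Fix enumerations of $S^*$ and of each $t_\alpha$, of order type at most $\omega$. For $\varepsilon<2$, color a sequence $(\alpha_1,\dots,\alpha_k)$ from $X_\varepsilon$ by the isomorphism type of
$$S^*\cup t_{\alpha_1}\cup\dots\cup t_{\alpha_k},$$
equipped with the enumerations, the partition into components, the colors within components, and the names $\dot x_{\alpha_1},\dots,\dot x_{\alpha_k}$. Our hypothesis implies CH, so this is an $\aleph_1$-coloring of $X_\varepsilon$.

\begin{prop}\label{transfer}
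If $w_0\subseteq X_0$ and $w_1\subseteq X_1$ are $n$-rich, then $p_0$ forces that $\{\dot x_\beta:\beta\in w_0\cup w_1\}$ has rank at least $n$ in the limit coloring of the model.
\end{prop}

\begin{proo}
We use induction on $n$; the case $n=0$ is trivial. Suppose both sets are $(n+1)$-rich, and put $w=w_0\cup w_1$. Let $p\leq p_0$ and $\alpha\in w$. By symmetry we may assume that $\alpha\in w_0$. Put $S=S^*\cup\bigcup_{\beta\in w}t_\beta$.

That a finite sequence of reals has a given limit color is a Borel statement. So after extending $p$ we may assume that $p\restriction S$ decides, in $\Q_S$, the limit colors of all sequences from $\{\dot x_\beta:\beta\in w\}$.

There are infinitely many twins $\alpha'$ of $\alpha$ in $w_0$ such that $w_0\cup\{\alpha'\}$ is $n$-rich. Choose one for which $t_{\alpha'}$ contains no point of $p$. Let $\pi$ map $t_\alpha$ onto $t_{\alpha'}$ according to the enumerations, and let it fix the rest of $S$. Because $\alpha'$ is a twin, $\pi$ preserves components and colors on $S^*\cup\bigcup_{\beta\in w_0}t_\beta$. By Proposition \ref{sides}(b), it preserves them on all of $S$.

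Thus $\pi$ induces an isomorphism from $\Q_S$ to $\Q_{\pi[S]}$. This isomorphism sends $\dot x_\alpha$ to $\dot x_{\alpha'}$ and fixes $\dot x_\beta$ for the other $\beta\in w$. The conditions $p$ and $\pi(p\restriction S)$ have the same length and agree on their common points. Their union forces that $\dot x_{\alpha'}$ is a twin of $\dot x_\alpha$. By the induction hypothesis, it also forces that the enlarged set has rank at least $n$. Since $p$ and $\alpha$ were arbitrary, the proposition follows.
\end{proo}

By Proposition \ref{rich}, there are $\alpha_0\in X_0$ and $\alpha_1\in X_1$ which are $n$-rich for every $n$. By Proposition \ref{transfer}, $p_0$ forces that $\{\dot x_{\alpha_0},\dot x_{\alpha_1}\}$ has infinite rank. This contradicts $\psi$. So $\psi$ has no model of size $\mu$, and therefore no larger model. This completes the proof of Lemma \ref{three} and of the Main Theorem.

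\medskip

The colorings used for part 1 are optimal in one respect. By Proposition \ref{rich}, every $\omega$-coloring of $\aleph_{\omega+1}$ has a point of infinite rank. So pairs cannot be replaced by points in $[\lambda,\omega]$.

Shelah \cite[Theorem 1.13]{Sh522} showed that for each $\nu<\lambda_{\omega_1}$ some c.c.c.\ forcing adds an $F_\sigma$ subset of the plane which contains a $\nu$-square but no perfect square. By part 2, this is consistent for every $\nu$ below the $\omega_1$-th fixed point of the aleph function.

The upper bounds on $\mu$ in the Main Theorem arise because the paths serve as colors, and their number must afterwards be reduced by Proposition \ref{compose}. We do not know whether $\lambda_{\omega_1}$ can exceed the $\omega_1$-th fixed point. We also do not know whether $\psi$ can be replaced by a complete sentence.

\end{document}
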